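\documentclass[11pt,a4paper]{amsart}
\usepackage[OT2,T1]{fontenc}
\usepackage{amssymb}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\sha}{\mathalpha}{cyrletters}{"58}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{A direct proof of $p$-Selmer growth for all $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Bartel gives a criterion for the $p$-Selmer group of a semistable
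elliptic curve to grow in every non-cyclic Galois extension of degree $pq$,
where $q\le p$ are primes. It was obtained from the compatibility of the Birch
and Swinnerton-Dyer formula with Brauer relations. We deduce the full theorem
directly from the Greenberg--Wiles formula for a finite Galois module. The
argument uses no heights, no regulators and no Cassels--Tate pairing, and one
local calculation covers all the Galois groups.
\end{abstract}

\maketitle

\section{Introduction}
In \cite{Bar}, Bartel shows that positive rank can force the Selmer group of an
elliptic curve to grow in all extensions with a given Galois group. His proof
starts from a relation between Birch and Swinnerton-Dyer quotients
\cite[Theorem 2.3]{DD}. That relation rests on the invariance of these quotients
under Weil restriction \cite{Mil72} and under isogeny \cite{Cas,Tate,ADT}, and
so on global duality, the Cassels--Tate pairing and N\'eron--Tate heights. He
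then evaluates the regulators, and tabulates the Tamagawa numbers for four
families of groups. We give a proof in which the only deep input is duality for
finite Galois modules.

Throughout, $q\le p$ are primes and $F/K$ is a Galois extension of number fields
whose group $G$ is non-cyclic of order $pq$. Thus $G$ is $C_p\times C_p$, with
$p=2$ allowed, or $C_p\rtimes C_q$ with faithful action, which is $D_{2p}$ when
$q=2$. These are exactly the groups of \cite[Theorem 1.1]{Bar}. We fix a
semistable elliptic curve $E/K$ of rank $r$, and write $S^p(E/L)$ for its
$p$-Selmer group over an extension $L$ of $K$. We put
\[
s(L)=\#\sha(E/L)[p^\infty]\in\{1,p,p^2,\dots,\infty\}.
\]
Call a prime $v$ of $K$ \emph{exceptional} if $q=2$, the reduction of $E$ at $v$
is non-split multiplicative, and either $p$ is odd or $\ord_v\Delta(E)$ is even.
Let $n$ be the number of exceptional primes, so that $n=0$ if $|G|$ is odd. The
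conditions on the rank in \cite{Bar} then amount to $r>n$.

\begin{theorem}[Bartel]\label{thm:main}
Suppose that $r>n$.
\begin{enumerate}
\item If $s(K)$ is finite, then $E(F)\ne E(K)$, or $s(L)\ne s(K)$ for some field
$L$ with $K\subseteq L\subseteq F$.
\item If $\sha(E/K)[p]=0$, then $E(F)\ne E(K)$, or $\sha(E/F)[p^\infty]\ne0$.
\item If $\sha(E/K)[p]=0$ and $E(K)[p]=0$, then $\#S^p(E/F)>\#S^p(E/K)$.
\end{enumerate}
\end{theorem}

All three parts follow from one inequality, which needs no finiteness hypothesis.
Choose a normal subgroup $H_0$ of order $p$ in $G$. It has $p\ge q$ complements;
let $H_1,\dots,H_q$ be distinct ones, and put $L_i=F^{H_i}$.

\begin{theorem}\label{thm:ineq}
If $G$ acts trivially on $E(F)\otimes\Z_p$, then
\[
s(F)\,s(K)^q\ \ge\ p^{(q-1)r-n}\,s(L_0)\,s(L_1)\cdots s(L_q).
\]
\end{theorem}

\begin{example}
Take the curve 65a1, $p=q=2$ and $F=\Q(\sqrt3,\sqrt5)$. By \cite[\S1]{Bar}, we
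have $r=1$, $n=0$, $s(\Q)=1$ and $E(F)=E(\Q)$. The inequality gives $s(F)\ge2$,
in agreement with the value $\#\sha(E/F)[2]=4$ reported there.
\end{example}

The proof uses the same Brauer relation as \cite{Bar}, and for finite
Tate--Shafarevich groups the inequality can be read off from the calculations
there. The isogeny attached to a Brauer relation comes from \cite[\S2]{Mil72} and
\cite{DD}; in \cite[\S4]{DD} it is also studied without finiteness assumptions.
Measuring an isogeny by kernels, cokernels and volumes is the method of Cassels
and Tate \cite{Cas,Tate}. Descriptions of regulator quotients in terms of maps
between permutation modules appear in \cite{dS} and \cite[\S3]{BarBK}.

The savings come from three observations. Multiplying the isogeny by a large
power of $p$ makes the Cassels--Tate pairing unnecessary. The rank enters through
a quotient of two integer determinants, so heights need not be introduced.
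Finally, at the only places that contribute, the fields in the inequality pair
off into totally ramified extensions of degree $p$, and this replaces the tables.

Section \ref{sec:general} contains the general facts about isogenies, and
Section \ref{sec:pq} the proof of Theorem \ref{thm:ineq}. The last section
records two immediate extensions.

\section{Isogenies and volumes}\label{sec:general}

We first check that the inequality suffices.

\begin{proof}[Theorem \ref{thm:ineq} implies Theorem \ref{thm:main}]
Since $r>n$, the exponent $(q-1)r-n$ is positive. So if $G$ acts trivially on
$E(F)\otimes\Z_p$, then $s$ cannot take the same finite value on all intermediate
fields, and $s(F)$ and $s(K)$ cannot both be $1$. This proves (1) and (2).

For (3), recall that $\#S^p(E/L)=p^{\rk E(L)}\cdot\#E(L)[p]\cdot\#\sha(E/L)[p]$.
If $\#S^p(E/F)\le\#S^p(E/K)=p^r$, then $\rk E(F)=r$, $E(F)[p]=0$ and $s(F)=1$.
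For $g\in G$ and $P\in E(F)$, the point $gP-P$ is then torsion, of order prime to
$p$. So $G$ acts trivially on $E(F)\otimes\Z_p$ while $s(F)=s(K)=1$, which we
have just excluded.
\end{proof}

Let $N$ be a finite $\Gal(\bar K/K)$-module with Cartier dual $N^*$. For each
place $v$ let $\cL_v\subseteq H^1(K_v,N)$ be a subgroup, equal to the unramified
subgroup for almost all $v$, and let $\cL_v^\perp\subseteq H^1(K_v,N^*)$ be its
annihilator. Write $H^1_{\cL}$ and $H^1_{\cL^\perp}$ for the groups of global
classes satisfying these local conditions. The Greenberg--Wiles formula
\cite[Theorem 8.7.9]{NSW} states that both are finite, and that
\[
\frac{\#H^1_{\cL}(K,N)}{\#H^1_{\cL^\perp}(K,N^*)}
=\frac{\#H^0(K,N)}{\#H^0(K,N^*)}\prod_v\frac{\#\cL_v}{\#H^0(K_v,N)}.
\]
Now let $\phi\colon A\to B$ be an isogeny of abelian varieties over $K$, with
dual $\phi^t\colon B^t\to A^t$. Take $N=A[\phi]$ and $\cL_v=B(K_v)/\phi A(K_v)$.
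Then $N^*=B^t[\phi^t]$, and $\cL_v^\perp=A^t(K_v)/\phi^tB^t(K_v)$ by Tate's local
duality (see \cite[\S I.3]{ADT} or \cite[\S4]{Ces}). So the groups on the left
are the Selmer groups of $\phi$ and $\phi^t$. The first is an extension of
$\sha(A/K)[\phi]$ by $B(K)/\phi A(K)$, and similarly for the second. Writing
$z(\phi,k)=\#\coker/\#\ker$ for the map that $\phi$ induces on $k$-points, we get
\begin{equation}\label{eq:GW}
\frac{\#\sha(A/K)[\phi]}{\#\sha(B^t/K)[\phi^t]}
=\frac{z(\phi^t,K)}{z(\phi,K)}\prod_v z(\phi,K_v).
\end{equation}

\begin{definition}
For a finite $G$-set $X$, let $E_X$ be the twist of the power $E^X$ by the
permutation action of $G$ on the factors. Thus
$E_X(\bar K)=E(\bar K)\otimes\Z^X$, with the diagonal Galois action.
\end{definition}

Disjoint unions give products, and $E_{G/H}$ is the Weil restriction of $E$ from
$F^H$ to $K$, so $\sha(E_{G/H}/K)=\sha(E/F^H)$ by Shapiro's lemma. The product
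polarisation identifies $E_X$ with its dual. A $G$-equivariant square matrix
$\phi\colon\Z^X\to\Z^Y$ with $\det\phi\ne0$ defines an isogeny
$\phi\colon E_X\to E_Y$ over $K$, whose dual is given by the transposed matrix.

The local terms in \eqref{eq:GW} are quotients of volumes. Fix a place $v$, and
extend the normalised absolute value $|\cdot|_v$ to $\bar K_v$. Choose a Haar
measure on $K_v$ and an invariant differential $\omega\neq0$ on $E/K_v$. If $v$
is finite, we give the ring of integers $\cO_v$ volume $1$ and take $\omega$ from
a minimal Weierstrass equation. The exterior product of the copies of $\omega$ on
the factors of $E^X$ is an invariant form $\omega_X$ on $E_X$ over $\bar K_v$,
well defined up to sign. It gives a Haar measure on $E_X(K_v)$, namely
$|f|_v\,dt_1\cdots dt_m$ in local coordinates in which
$\omega_X=f\,dt_1\wedge\dots\wedge dt_m$. Let $\mu_v(X)$ be the total volume. By
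construction, $\mu_v(X)$ is multiplicative in disjoint unions, and depends only on
the action on $X$ of a decomposition group at $v$.

The map $\phi\colon E_X(K_v)\to E_Y(K_v)$ is a local isomorphism of compact
groups, and $\phi^*\omega_Y=\pm\det\phi\cdot\omega_X$. Change of variables gives
$|\det\phi|_v\,\mu_v(X)=\#\ker\cdot\mu_v(Y)/\#\coker$, that is,
\begin{equation}\label{eq:local}
z(\phi,K_v)=|\det\phi|_v^{-1}\,\frac{\mu_v(Y)}{\mu_v(X)}.
\end{equation}

\begin{lemma}\label{lem:volume}
Suppose that $v$ is finite and that $L=F^H$ has only one place $w$ above $v$. Let
$k_L$ be its residue field, $d_L$ the discriminant of $L_w/K_v$, and $c(L)$ the
Tamagawa number of $E/L_w$. Let $\tilde E_{\rm ns}$ be the smooth part of the
reduction of $E$ at $v$. Then
\[
\mu_v(G/H)=c(L)\cdot|d_L|_v^{1/2}\cdot\frac{\#\tilde E_{\rm ns}(k_L)}{\#k_L}.
\]
\end{lemma}
\begin{proof}
We have $E_{G/H}(K_v)=E(L_w)$. As $E$ is semistable, its equation stays minimal
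over $L_w$, so the kernel of reduction has index $c(L)\#\tilde E_{\rm ns}(k_L)$.
The parameter $t=-x/y$ identifies this kernel with the maximal ideal of $\cO_w$,
and $\omega=u(t)\,dt$ with $u\in1+t\,\cO_v[[t]]$ \cite[IV.1, VII.2]{Sil}. Write
$t=\sum_j t_jb_j$ in an $\cO_v$-basis $(b_j)$ of $\cO_w$. The parameters on the
factors of $E^{G/H}$ are the conjugates $\sigma t=\sum_j t_j\,\sigma b_j$, so in
the coordinates $t_j$ the density is $|\det(\sigma b_j)|_v=|d_L|_v^{1/2}$. The
kernel of reduction therefore has volume $|d_L|_v^{1/2}/\#k_L$.
\end{proof}

\section{Non-cyclic extensions of degree $pq$}\label{sec:pq}

Consider the two $G$-sets
\[
X=G\sqcup\{q\text{ fixed points}\},\qquad
Y=G/H_0\sqcup G/H_1\sqcup\dots\sqcup G/H_q.
\]
Each has $pq+q$ elements and $q+1$ orbits. Every $g\ne1$ fixes exactly $q$ points
of $X$, and the same holds for $Y$. Indeed, if $G$ is abelian, then $g$ lies in
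exactly one $H_i$, and fixes just the $p=q$ points of $G/H_i$. Otherwise each
$G/H_i$ with $i\ge1$ is a copy of $\F_p$, on which $H_0$ acts by translations and
the other elements by maps $x\mapsto ax+b$ with $a\ne1$. So $g$ fixes just the
$q$ points of $G/H_0$ if $g\in H_0$, and just one point in each of
$G/H_1,\dots,G/H_q$ if not.

Hence $\Q^X\cong\Q^Y$ as representations of $G$, and clearing denominators gives
an equivariant $\phi\colon\Z^X\to\Z^Y$ with $\det\phi\ne0$. Moreover, $X$ and $Y$
are isomorphic as $D$-sets for every proper subgroup $D$ of $G$, because $D$ is
trivial or of prime order. We now evaluate the right hand side of \eqref{eq:GW}
for an arbitrary such $\phi$.

\subsection{The local terms}

\begin{lemma}\label{lem:local}
We have $\prod_v z(\phi,K_v)=p^m$ for an integer $m\ge-n$.
\end{lemma}
\begin{proof}
By \eqref{eq:local} and the product formula, the product equals
$\prod_v\gamma_v$, where $\gamma_v=\mu_v(Y)/\mu_v(X)$. If the decomposition group
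at $v$ is a proper subgroup, then $\gamma_v=1$. Since $G$ is not cyclic, this
covers all archimedean and all unramified places.

At any remaining place, the inertia group is a non-trivial normal subgroup of
$G$. So it contains $H_0$, after renumbering the $H_i$ if $G$ is abelian. Since
$H_0H_i=G$ for $i\ge1$, the extensions
\[
F/L_0,\quad L_1/K,\quad\dots,\quad L_q/K
\]
are all totally ramified of degree $p$ at $v$. The residue field terms from
Lemma \ref{lem:volume} therefore cancel in pairs in $\gamma_v$. The discriminants
cancel as well: their product over the orbits of $X$ is the Artin conductor of
$\Q^X$ \cite[Ch.~VI, \S\S2--3]{Ser}, and likewise for $\Q^Y\cong\Q^X$. Thus
\[
\gamma_v=\frac{c(L_0)}{c(F)}\prod_{i=1}^q\frac{c(L_i)}{c(K)}.
\]
For good reduction this is $1$. For multiplicative reduction with minimal
discriminant $\Delta$, the Tamagawa number is $\ord\Delta$ in the split case and
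$\gcd(2,\ord\Delta)$ in the non-split case \cite[IV.9]{Sil2}. A totally ramified
extension of degree $p$ preserves these cases and multiplies $\ord\Delta$ by $p$.
So it multiplies the Tamagawa number by $p$ if the reduction is split, or if
$p=2$ and $\ord\Delta$ is odd, and otherwise leaves it unchanged.

It follows that $c(L_i)/c(K)=p^a$ for all $i\ge1$ and $c(F)/c(L_0)=p^b$, with
$a,b\in\{0,1\}$, and that $\gamma_v=p^{qa-b}$. The exponent is negative only if
$a=0$ and $b=1$, and then it is $-1$. We claim that $v$ is exceptional in this
case. Since $a=0$, the reduction over $K$ is non-split, with $\ord_v\Delta$ even
if $p=2$. If $p$ is odd, then $b=1$ says that the reduction becomes split over
$L_0$, so $q=[L_0:K]$ is even. This proves the claim and the lemma.
\end{proof}

\subsection{The global terms}

\begin{lemma}\label{lem:global}
If $G$ acts trivially on $M=E(F)\otimes\Z_p$, then the $p$-part of
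$z(\phi^t,K)/z(\phi,K)$ is $p^{(q-1)r}$.
\end{lemma}
\begin{proof}
The indicator functions of the orbits are bases of $(\Z^X)^G$ and $(\Z^Y)^G$. Let
$\Phi$ and $\Psi$ be the matrices, in these bases, of the maps induced by $\phi$
and $\phi^t$. They are non-singular of size $q+1$. The maps are adjoint for the
standard inner products, whose Gram matrices are diagonal with the orbit lengths
as entries. So
\[
\diag(pq,1,\dots,1)\,\Psi=\Phi^t\,\diag(q,p,\dots,p),
\]
and $\det\Psi=p^{q-1}\det\Phi$.

By hypothesis, $E_X(K)\otimes\Z_p=(M\otimes\Z^X)^G$ is the group $M^{q+1}$ of
functions $X\to M$ that are constant on orbits, and the same holds for $Y$. On
these groups $\phi$ and $\phi^t$ act through $\Phi$ and $\Psi$. Now
$M=M^G=E(K)\otimes\Z_p$ is the direct sum of $\Z_p^r$ and a finite group, and an
endomorphism of a finite group has kernel and cokernel of equal order. Hence
$z(\phi,K)$ and $z(\phi^t,K)$ have the same $p$-parts as $(\det\Phi)^r$ and
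$(\det\Psi)^r$, respectively.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ineq}]
Apply \eqref{eq:GW} and Lemmas \ref{lem:local} and \ref{lem:global} to $p^k\phi$,
where $k\ge1$:
\[
\ord_p\#\sha(E_X/K)[p^k\phi]\ \ge\ (q-1)r-n+\ord_p\#\sha(E_Y/K)[p^k\phi^t].
\]
The group on the left is contained in $\sha(E/F)\times\sha(E/K)^q$. The group on
the right contains $\sha(E_Y/K)[p^k]=\prod_i\sha(E/L_i)[p^k]$. Therefore
\[
s(F)\,s(K)^q\ \ge\ p^{(q-1)r-n}\prod_{i=0}^q\#\sha(E/L_i)[p^k],
\]
and we let $k\to\infty$.
\end{proof}

\section{Generalisation to other curves and fields}

Semistability was used only at the places whose decomposition group is all of
$G$. So Theorems \ref{thm:main} and \ref{thm:ineq} hold for any elliptic curve
that is semistable at those places, and $n$ need only count the exceptional
primes among them.

As in \cite[\S4]{Bar}, Selmer growth passes to larger Galois groups. Assume the
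hypotheses of Theorem \ref{thm:main}\,(3), and let $F'/K$ be a finite Galois
extension containing $F$. If $E(F')[p]\ne0$, then $\#S^p(E/F')\ge p^{r+1}$. If
$E(F')[p]=0$, then $S^p(E/F)$ injects into $S^p(E/F')$ by inflation--restriction.
Either way, $\#S^p(E/F')>\#S^p(E/K)$. In particular, the case $G=C_p\times C_p$
gives growth in all elementary abelian $p$-extensions of rank at least $2$.

\begin{thebibliography}{99}

\bibitem{Bar} A. Bartel, \emph{Elliptic curves with $p$-Selmer growth for all
$p$}, Q. J. Math. \textbf{64} (2013), 947--954; arXiv:1204.1166.

\bibitem{BarBK} A. Bartel, \emph{On Brauer--Kuroda type relations of $S$-class
numbers in dihedral extensions}, J. Reine Angew. Math. \textbf{668} (2012),
211--244.

\bibitem{Cas} J. W. S. Cassels, \emph{Arithmetic on curves of genus 1. VIII. On
conjectures of Birch and Swinnerton-Dyer}, J. Reine Angew. Math. \textbf{217}
(1965), 180--199.

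\bibitem{Ces} K. \v{C}esnavi\v{c}ius, \emph{$p$-Selmer growth in extensions of
degree $p$}, J. London Math. Soc. (2) \textbf{95} (2017), 833--852;
arXiv:1408.1151.

\bibitem{dS} B. de Smit, \emph{Brauer--Kuroda relations for $S$-class numbers},
Acta Arith. \textbf{98} (2001), 133--146.

\bibitem{DD} T. Dokchitser and V. Dokchitser, \emph{On the Birch--Swinnerton-Dyer
quotients modulo squares}, Ann. of Math. (2) \textbf{172} (2010), 567--596.

\bibitem{Mil72} J. S. Milne, \emph{On the arithmetic of abelian varieties},
Invent. Math. \textbf{17} (1972), 177--190.

\bibitem{ADT} J. S. Milne, \emph{Arithmetic duality theorems}, 2nd ed.,
BookSurge, 2006.

\bibitem{NSW} J. Neukirch, A. Schmidt and K. Wingberg, \emph{Cohomology of number
fields}, 2nd ed., Springer, 2008.

\bibitem{Ser} J.-P. Serre, \emph{Local fields}, Springer, 1979.

\bibitem{Sil} J. H. Silverman, \emph{The arithmetic of elliptic curves}, 2nd ed.,
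Springer, 2009.

\bibitem{Sil2} J. H. Silverman, \emph{Advanced topics in the arithmetic of
elliptic curves}, Springer, 1994.

\bibitem{Tate} J. Tate, \emph{On the conjectures of Birch and Swinnerton-Dyer and
a geometric analog}, S\'eminaire Bourbaki 1965/66, Exp.~306.

\end{thebibliography}

\end{document}
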